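\documentclass{ws-ijmpd}
\usepackage[super,compress]{cite}
\begin{document}

\title{Stable inflation with a graceful exit driven by massive vector fields\\ with derivative self-interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider a triplet of massive vector fields with a Maxwell term, an $O(3)$-invariant potential $U$ and a coupling of strength $\lambda$ to the double dual Riemann tensor. This action has been proposed as a model of slow-roll inflation, but its stability was left open. For any potential and any isotropic solution, we obtain necessary and sufficient conditions for the eleven propagating modes to be free of ghosts and Laplacian instabilities. The no-ghost conditions reduce to $U_Z>0$ and $3M_{\rm p}^2+2\lambda U>0$, where $Z$ is the squared norm of the triplet. For the Proca potential, no stable solution shrinks the comoving Hubble radius by more than a factor $5.4$. For a class of concave potentials, we prove without a slow-roll approximation that the same action does inflate stably. An open set of solutions gives any prescribed number of e-folds, ends in matter-dominated oscillations, and satisfies the stability conditions at all times. The construction covers every de Sitter scale with $1+2\lambda H^2>0$, which is the largest range possible. The vector amplitude falls as the inverse scale factor, and we show that no stable solution with a concave potential can lose amplitude more slowly.
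\end{abstract}

\ccode{PACS numbers: 98.80.Cq, 98.80.-k, 04.50.Kd}

\section{Introduction}

An early stage of accelerated expansion explains why the observed universe is so flat and homogeneous.\cite{guth} This stage is normally attributed to a scalar field on a flat potential. Ford\cite{ford} asked whether a vector field could play the same role, and later authors restored isotropy by means of three orthogonal vectors.\cite{bento,picon,gmv}

The main obstacle has been stability. A slowly rolling vector needs a negative effective squared mass, which turns its longitudinal mode into a ghost.\cite{hcp} Ford's other proposal was to let the field decay quickly on a very flat potential. Golovnev\cite{golovnev} showed, for one test field, that this has no ghost, but that a potential $U\propto(A_\mu A^\mu)^n$ has a Laplacian instability whenever $n<1/2$. The stable models known to us use further operators, such as higher powers of the field strength.\cite{gaugeflation,gaugid}

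A wider setting is the Generalized Proca Theory.\cite{heisenberg,tasinato} Emami {\it et al.}\cite{emami} studied an $O(3)$ triplet with the terms $\mathcal L_2$ and $\mathcal L_4$ of this theory, around de Sitter backgrounds of constant vector amplitude. They found a stable example, and concluded that within their class stability requires operators of the form $A_\mu A_\nu F^{\mu\rho}F^\nu{}_\rho$. More recent work has treated the tensor modes of $SU(2)$ extensions\cite{garnica} and de Sitter solutions with a timelike vector.\cite{defelice} Oliveros and Jaraba\cite{oj} chose instead the terms $\mathcal L_2$ and $\mathcal L_6$. With a Proca potential and a slow-roll approximation they obtained $60$ e-folds, and they left the perturbations for future study.

In this work we determine the stability of their action for an arbitrary potential. We show that the Proca potential cannot give enough stable inflation. We then prove that concave potentials can, with no additional operator and with a graceful exit. The mechanism combines two known ideas: Ford's rapidly decaying field, and solid inflation,\cite{gruzinov,solid} whose phonons appear here as the longitudinal modes. The $O(3)$ symmetry removes the instability of Ref.~\refcite{golovnev}. The decay of the amplitude avoids the obstruction of Ref.~\refcite{emami}, even for $\lambda=0$.

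Section~\ref{sec_model} presents the model. Section~\ref{sec_cosmo} derives the background equations and the stability conditions, and applies them first to the Proca potential and then to concave potentials. Section~\ref{sec_concs} contains the conclusions.

\section{The model}\label{sec_model}

We use the signature $(-,+,+,+)$ and set $M_{\rm p}=1$. For three Abelian fields $A^I_\mu$, with a sum over $I=1,2,3$, the action is
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac14F^I_{\mu\nu}F^{I\mu\nu}-U(Z)-\frac\lambda4P^{\mu\nu\alpha\beta}F^I_{\mu\nu}F^I_{\alpha\beta}\right],
\end{equation}
where $Z=A^I_\mu A^{I\mu}$ and $P^{\mu\nu}{}_{\alpha\beta}=\frac14\delta^{\mu\nu\rho\sigma}_{\alpha\beta\gamma\delta}R^{\gamma\delta}{}_{\rho\sigma}$ is the double dual Riemann tensor. This is the action of Ref.~\refcite{oj}, extended to the triplet in an $O(3)$-invariant way. We write $m^2=2U_Z$, so that the Proca potential has constant $m$.

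The last term is Horndeski's interaction,\cite{horndeski} which keeps the field equations of second order. Its cosmology and stability for one massless field were studied in Refs.~\refcite{barrow} and \refcite{bdht}. Its Yang--Mills version has an inflationary solution,\cite{davydov} which was shown to be unstable in the tensor sector.\cite{hym}

Since $\nabla_\mu P^{\mu\nu\alpha\beta}=0$, the equation of motion is
\begin{equation}\label{eom}
\nabla_\mu F^{I\mu\nu}+\lambda P^{\mu\nu\alpha\beta}\nabla_\mu F^I_{\alpha\beta}-m^2A^{I\nu}=0 .
\end{equation}
We also need the $3+1$ form of the Lagrangian. Let the index $0$ refer to the unit normal of the slices and let $K_{ij}$ be their extrinsic curvature. Define $\mathsf E_i=F_{0i}$ and $\mathsf B^i=\frac12\epsilon^{ijk}F_{jk}$. The last term of Eq.~(\ref{action}) equals $\frac\lambda4R_{\mu\nu\alpha\beta}\tilde F^{I\mu\nu}\tilde F^{I\alpha\beta}$. The Gauss and Codazzi equations then give, up to a total derivative,
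\begin{equation}\label{adm}
\begin{aligned}
\mathcal L={}&\tfrac12\big({}^3\!R+K_{ij}K^{ij}-K^2\big)+\tfrac12\big(\mathsf E^I_i\mathsf E^{Ii}-\mathsf B^I_i\mathsf B^{Ii}\big)-U\\
&+\lambda\Big[({\rm cof}K-{}^3G)^{ij}\mathsf E^I_i\mathsf E^I_j-2\mathsf E^I_l\mathsf B^{Ii}\epsilon^{ljk}D_jK_{ki}+R_{0i0j}\mathsf B^{Ii}\mathsf B^{Ij}\Big].
\end{aligned}
\end{equation}
Here ${\rm cof}K$ is the cofactor matrix of $K_{ij}$, and ${}^3G_{ij}$ is the Einstein tensor of the slices. In particular, $P^{0i0j}=({}^3G-{\rm cof}K)^{ij}$.

\section{Cosmological analysis}\label{sec_cosmo}

We take a flat FRW metric with lapse $\mathcal N$, and the triad $A^I_0=0$, $A^I_i=\phi\,\delta^I_i$, with $\phi=aA$ and $Z=3A^2$. Equation~(\ref{adm}) reduces to
\begin{equation}
L=-\frac{3a\dot a^2}{\mathcal N}+\frac{3a\dot\phi^2}{2\mathcal N}+\frac{3\lambda\dot a^2\dot\phi^2}{a\mathcal N^3}-\mathcal Na^3U(3\phi^2/a^2).
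\end{equation}
After varying we set $\mathcal N=1$, and define
\begin{equation}\label{defs}
\begin{gathered}
E=\dot A+HA,\qquad q=1+2\lambda H^2,\qquad \tilde q=1+2\lambda\ddot a/a,\qquad \ell=\lambda HE,\\
\mathcal G=1-\lambda E^2,\qquad \mathcal F=1-3\lambda E^2,\qquad \Delta=q\mathcal G+8\ell^2,\qquad D=1+\tfrac23\lambda U .
\end{gathered}
\end{equation}
The background equations are
\begin{align}
\mathcal FH^2&=\tfrac12E^2+\tfrac13U,\label{fried}\\
\mathcal G\dot H-2\ell\dot E&=-J_1,\qquad J_1=qE^2+\tfrac12m^2A^2,\label{ray}\\
q\dot E+4\ell\dot H&=-J_2,\qquad J_2=2qHE+m^2A.\label{vec}
\end{align}
Equations (\ref{fried}) and (\ref{vec}) agree with Eqs.~(26) and (28) of Ref.~\refcite{oj}. Solving for the derivatives,
\begin{equation}\label{solved}
\Delta\dot H=-qJ_1-2\ell J_2,\qquad \Delta\dot E=-\mathcal GJ_2+4\ell J_1 .
\end{equation}
Three exact consequences will be used. From Eq.~(\ref{fried}),
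\begin{equation}\label{idD}
q\mathcal G-4\ell^2=D,\qquad q\mathcal F=D-2\lambda E^2 .
\end{equation}
Adding Eqs.~(\ref{fried}) and (\ref{ray}),
\begin{equation}\label{acc}
\frac1a\frac{d}{dt}(\mathcal G\dot a)=\mathcal G\frac{\ddot a}{a}-2\ell\dot E=-\frac12E^2-\frac13(ZU_Z-U).
\end{equation}
Finally, Eq.~(\ref{vec}) reads $\frac{d}{dt}(qE)=-J_2$, and it gives
\begin{equation}\label{lyap}
\rho\equiv\tfrac32qE^2+U,\qquad \dot\rho=-3H\left[(q+\tilde q)E^2+m^2A^2\right].
\end{equation}
We write $\epsilon=-\dot H/H^2$, $N=\ln(a/a_i)$ and $n(Z)=ZU_Z/U$.

\subsection{Ghosts and Laplacian instabilities}\label{sec_stab}

We call a solution {\it stable} when the kinetic and gradient matrices of its physical short-wavelength modes are positive definite.

Introduce Stueckelberg fields through $A^I_\mu\to A^I_\mu+\partial_\mu\pi^I$. The field equations remain of second order, and the short-wavelength behavior is fixed by the terms of the quadratic action with two derivatives. We work in an orthonormal frame, with $\mathcal N=1+\Phi$, $g_{ij}=a^2(\delta_{ij}+h_{ij})$, shift $S_i$ and $\delta A^I_i=a\psi_{Ii}$. There are four blocks.

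The fields $\pi^I$ enter only through $U$, which contains no other derivatives. They therefore decouple at this order:
\begin{equation}\label{Lpi}
\mathcal L_{\pi\pi}=\tfrac12m^2\big[\dot\pi^I\dot\pi^I-\partial_i\pi^I\partial_i\pi^I\big]-2A^2U_{ZZ}(\partial_I\pi^I)^2 .
\end{equation}
Two of these modes are luminal, and the third has
\begin{equation}\label{cL}
c_L^2=1+\frac{2ZU_{ZZ}}{3U_Z}.
\end{equation}
These are the phonon speeds of a solid with Lagrangian $-U$.\cite{solid} For $U\propto Z^n$ one has $c_L^2=(1+2n)/3$. A single field, or a sum of three separate potentials, gives instead $2n-1$ along the field, which is the instability of Ref.~\refcite{golovnev}.

At fixed metric, Eq.~(\ref{adm}) gives
\begin{equation}
\mathcal L_{AA}=\tfrac12q\,\delta\mathsf E^I_i\delta\mathsf E^I_i-\tfrac12\tilde q\,\delta\mathsf B^I_i\delta\mathsf B^I_i .
\end{equation}

At fixed $A^I_\mu$ we have $\mathsf B=0$ and $\mathsf E^I_i\mathsf E^I_j=E^2(g_{ij}-a^2h_{ij})/\mathcal N^2$. Now ${\rm tr\,cof}K=\frac12(K^2-K_{ij}K^{ij})$ and ${\rm tr}\,{}^3G=-\frac12{}^3\!R$. The quadratic part of $\sqrt{\det g_{ij}}\;{}^3\!R$ is $-\frac12a^3h_{ij}\delta\,{}^3G_{ij}$. Hence
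\begin{equation}
\mathcal L_{hh}=\frac{\mathcal G}2\big(\delta K_{ij}\delta K_{ij}-\delta K^2+\Phi\,\delta\,{}^3\!R\big)-\frac{\mathcal F}4h_{ij}\delta\,{}^3G_{ij}.
\end{equation}

The mixed block follows from Eq.~(\ref{eom}), and equals $\lambda\,\delta A^I_\nu\,\delta P^{\mu\nu\alpha\beta}\nabla_\mu F^I_{\alpha\beta}$. On the background,
\begin{equation}
\nabla_0F^I_{0i}=\dot E\delta^I_i,\qquad \nabla_jF^I_{kl}=-HE(\delta_{jk}\delta^I_l-\delta_{jl}\delta^I_k).
\end{equation}
The trace identity $P^{\mu\nu}{}_{\mu\beta}=-G^\nu{}_\beta$ gives $P^{j\nu jI}=P^{0\nu0I}-G^{\nu I}$, so that
\begin{equation}
\mathcal L_{hA}=2\ell\,\delta A^I_\nu\,\delta G^{\nu I}+2(\lambda\dot E-\ell)\,\psi_{Ii}\,\delta\,{}^3G_{Ii}.
\end{equation}

We fix the gauge completely by $\partial_i\psi_{Ii}=0$, $\partial_iS_i=0$ and $h_{ij}=2\Psi\delta_{ij}+h^{\rm TT}_{ij}$. The momentum points along the third axis, and $\partial$ denotes the physical derivative in that direction. In the tensor and vector sectors we display one of the two identical polarizations.

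{\it Tensor modes.} Take $h_{11}=-h_{22}=h$ and $\psi_{11}=-\psi_{22}=\gamma$. Then $\delta\,{}^3G_{11}=-\frac12\partial^2h$ and $\delta G_{11}=\frac12(\ddot h-\partial^2h)$, so
\begin{equation}\label{LT}
\mathcal L_T=\tfrac14\mathcal G\dot h^2-2\ell\dot h\dot\gamma+q\dot\gamma^2-\big[\tfrac14\mathcal F(\partial h)^2-2\lambda\dot E\,\partial h\,\partial\gamma+\tilde q(\partial\gamma)^2\big].
\end{equation}
This reproduces the Abelian limit of the matrices of Ref.~\refcite{hym}, whose coupling is $-\lambda/8$. By Eq.~(\ref{idD}), the kinetic determinant is $D/4$. For either sign of $\lambda$, one of $q$ and $\mathcal G$ is automatically positive. The kinetic matrix is therefore positive if and only if $D>0$, and in that case $q,\mathcal G,\Delta>0$.

{\it Vector modes.} Take $\psi_{31}=b$, $s=-\partial\delta A^1_0$ and $\sigma=\partial S_1$. Then $\delta K_{13}=-\frac12\sigma$, $\delta G^{01}=\frac12\partial\sigma$ and $\delta G^{13}=-\frac12\dot\sigma$, so
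\begin{equation}\label{LV}
\mathcal L_V=\tfrac12q(s^2+\dot b^2)+\tfrac14\mathcal G\sigma^2+\ell\sigma(s+\dot b)-\tfrac12\tilde q(\partial b)^2 .
\end{equation}
Eliminating $s$ and $\sigma$ leaves
\begin{equation}
\mathcal L_V=\frac{qD}{2(D+2\ell^2)}\dot b^2-\frac{\tilde q}2(\partial b)^2 .
\end{equation}

{\it Scalar modes.} The odd mode $\psi_{12}=-\psi_{21}=v$ does not mix, and has the Lagrangian $q\dot v^2-\tilde q(\partial v)^2$. For the even mode take $\psi_{11}=\psi_{22}=u$ and $s=-\partial\delta A^3_0$. We have $\delta K_{ij}=\dot\Psi\delta_{ij}$, $\delta\,{}^3\!R=-4\partial^2\Psi$, $\delta\,{}^3G_{11}=\partial^2\Psi$ and $\delta\,{}^3G_{33}=0$. Also, $\delta G^{03}=2\partial\dot\Psi$ and $\delta G^{11}=-2\ddot\Psi+\partial^2(\Phi+\Psi)$. Thus
\begin{equation}
\begin{aligned}
\mathcal L_S={}&q\big(\dot u^2+\tfrac12s^2\big)-3\mathcal G\dot\Psi^2+4\ell\dot\Psi(s+2\dot u)+2\partial\Phi\,\partial(\mathcal G\Psi-2\ell u)\\
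&-\tilde q(\partial u)^2+\mathcal F(\partial\Psi)^2-4\lambda\dot E\,\partial u\,\partial\Psi .
\end{aligned}
\end{equation}
The constraints give $\Psi=2\ell u/\mathcal G$ and $s=-4\ell\dot\Psi/q$. The coefficient of $\dot u^2$ becomes $q+4\ell^2/\mathcal G-32\ell^4/(q\mathcal G^2)$, which factorizes:
\begin{equation}\label{LS}
\mathcal L_S=\frac{D\Delta}{q\mathcal G^2}\dot u^2-\left[\tilde q+\frac{8\lambda\ell\dot E}{\mathcal G}-\frac{4\ell^2\mathcal F}{\mathcal G^2}\right](\partial u)^2 .
\end{equation}

For $D>0$, the blocks of the eliminated fields are invertible at every nonzero momentum. Terms with fewer derivatives therefore give only subleading corrections. We have found $3+4+2+2=11$ modes, as required for gravity and three massive vectors. Collecting the signs, we obtain the following criterion.

\medskip\noindent{\bf Result 1.} {\it For any $U$ and $\lambda$, a triad solution is free of ghosts if and only if}
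\begin{equation}\label{C1}
U_Z>0,\qquad 3+2\lambda U>0 .
\end{equation}
{\it It is stable if and only if, in addition,}
\begin{equation}\label{C2}
c_L^2>0,\qquad \tilde q>0,\qquad \tilde q\mathcal F>4\lambda^2\dot E^2,\qquad \tilde q\mathcal G^2+8\lambda\ell\dot E\mathcal G>4\ell^2\mathcal F .
\end{equation}

In some vector models a kinetic eigenvalue changes sign near horizon crossing,\cite{hcp} so we also examine finite wavelengths. Assume Eq.~(\ref{C1}), $H\mathcal F\ne0$ and
\begin{equation}\label{Sig}
\Sigma\equiv9\lambda H^2E^2-U\le0 .
\end{equation}
We now use the gauge $\pi^I=0$ with flat slices. The exact kinetic matrix is obtained from the terms of Eq.~(\ref{adm}) that are quadratic in velocities and auxiliary fields, by eliminating the latter.

The tensor modes and $v$ have no auxiliary fields, so their kinetic terms are unchanged. In the vector sector the relevant terms are the first three of Eq.~(\ref{LV}) plus $\frac12m^2(\delta A^1_0-AS_1)^2$, now with $s=\dot\psi_{13}-\partial\delta A^1_0$. This form is positive definite because $q\mathcal G>4\ell^2$, and so is the reduced one.

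In the even scalar sector put $s=\dot\psi_{33}-\partial\delta A^3_0$, $\sigma=\partial S_3$ and $w=\delta A_0^3-AS_3$. The extrinsic curvature is ${\rm diag}(H,H,H-\sigma)/\mathcal N$, and the form is
\begin{equation}
q\big(\dot u^2+\tfrac12s^2\big)+\tfrac12m^2w^2-(1+6\lambda H^2)E\Phi(2\dot u+s)+\Sigma\Phi^2-2\sigma(H\mathcal F\Phi+2\ell\dot u).
\end{equation}
The last product supplies one positive and one negative direction. Where its bracket vanishes, minimizing over $s$ and $w$ leaves $D\Delta\dot u^2/(q\mathcal F^2)$. The signature is therefore $(4,1)$. As a check, this coefficient agrees with Eq.~(\ref{LS}), because the change of slicing multiplies $u$ by $\mathcal F/\mathcal G$.

The auxiliary block is obtained by setting $\dot u=\dot\psi_{33}=0$, so that $\partial w=-(s+A\sigma)$. For $A\neq0$ it is positive definite on the plane $\Phi=0$, and eliminating $s$ and $\sigma$ leaves a coefficient of $\Phi^2$ strictly below $\Sigma$. For $A=0$, $\sigma$ is a Lagrange multiplier for $\Phi$. In both cases the signature is $(2,1)$. Signatures add under elimination, so the reduced form has signature $(2,0)$. Thus, when Eq.~(\ref{Sig}) holds, {\it Eq.~(\ref{C1}) excludes ghosts at every wavelength.}

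\subsection{The Proca potential}

For $U=\frac12m^2Z$, Eq.~(\ref{C1}) reads $m^2>0$ and $1+\beta A^2>0$, with $\beta=\lambda m^2$. The $60$ e-fold example of Ref.~\refcite{oj} has $\beta=-1.97$ and $A_i=9$, so it starts with a ghost. No other choice of parameters helps, as we now show.

Consider an expanding solution for any potential with $ZU_Z\ge U\ge0$. This covers the Proca potential and all increasing convex potentials with $U(0)=0$. Equation~(\ref{fried}) gives $\mathcal F>0$, and by Eq.~(\ref{acc}) the quantity $\mathcal G\dot a$ does not increase.

Put $y=\ddot a/a$, $Y=\mathcal FH^2$ and $W=2\ell\dot E$. Multiplying the third condition of Eq.~(\ref{C2}) by $H^2E^2$, and using $2\lambda E^2=\mathcal G-\mathcal F$, we get
\begin{equation}
YE^2+yY(\mathcal G-\mathcal F)\ge W^2 .
\end{equation}
Equation~(\ref{acc}) gives $E^2\le2(W-\mathcal Gy)$. Hence $yY(\mathcal F+\mathcal G)\le2YW-W^2\le Y^2$. Since $\mathcal F=3\mathcal G-2$, this means that
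\begin{equation}\label{quarter}
\epsilon\ge\frac{\mathcal G}{\mathcal F+\mathcal G}>\frac14 .
\end{equation}

We next bound the growth of $\dot a=aH$. For $\lambda\ge0$ we have $2/3<\mathcal G\le1$. Thus $\dot a$ grows by less than a factor $3/2$, whether or not the solution is stable.

For $\lambda<0$ put $e=|\lambda|E^2$. Equation~(\ref{fried}) and $0<D\le1$ give
\begin{equation}
\frac{e}{1+3e}\le2|\lambda|H^2<\frac{1+e}{1+3e}.
\end{equation}
As long as $e\ge3/2$, this confines $2|\lambda|H^2$ to $[3/11,5/11]$. By Eq.~(\ref{quarter}), $\dot aH^3$ decreases, so $\dot a$ grows by at most $(5/3)^{3/2}$ in this stage. At the first moment when $e\le3/2$ we have $\mathcal G\le5/2$, and $\mathcal G\ge1$ always. From then on $\dot a$ grows by at most $5/2$. The product of the two factors is below $5.4$.

\medskip\noindent{\bf Result 2.} {\it Let $ZU_Z\ge U\ge0$ and let $\lambda$ be arbitrary. On any interval where an expanding triad solution is stable, $\epsilon>1/4$, and $aH$ grows by less than a factor $5.4$, that is, by fewer than $1.7$ e-folds.}

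\medskip
For any potential, a solution with constant $H$ and constant $A\neq0$ is also excluded. Equation~(\ref{vec}) would give $2qH^2+m^2=0$, whereas Eq.~(\ref{C1}) makes both terms positive. We must therefore give up both convexity and a constant amplitude.

\subsection{Stable evolution with concave potentials}\label{sec_region}

From now on $U$ is smooth and satisfies, for $Z\ge0$,
\begin{equation}\label{class}
U(0)=0,\qquad U_Z>0,\qquad -\tfrac32U_Z<ZU_{ZZ}\le0 .
\end{equation}
The last condition says that $0<c_L^2\le1$. It follows that $0<n\le1$ and $m\le m_0$, where $m_0^2=2U_Z(0)$ is the mass in the vacuum. An example is
\begin{equation}\label{example}
U=\frac{m_0^2f^2}{2p}\left[\left(1+\frac Z{f^2}\right)^p-1\right],\qquad -\frac12\le p<1,
\end{equation}
which is a logarithm for $p=0$ and has a plateau for $p<0$.

For $\lambda=0$, Result 1 shows at once that every solution is stable and that no mode is superluminal. For general $\lambda$, choose $0<q_0\le2/3$ and assume that
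\begin{equation}\label{small}
|\lambda|m_0^2\le q_0^5/100 .
\end{equation}
This restricts the vacuum mass, but it does not require $|\lambda|H^2$ to be small. Let $\mathcal R$ be the set of background data with
\begin{equation}\label{region}
H>0,\qquad q>0,\qquad |qE|\le m_0,\qquad 1+\tfrac23\lambda\rho\ge q_0 .
\end{equation}
We first check the stability conditions in $\mathcal R$.

For $\lambda\ge0$ both $D$ and $q$ are at least $1$. For $\lambda<0$, the inequality $U\le\rho$ gives $D\ge q_0$. Equation~(\ref{idD}) then gives $q=(D+2e)/(1+3e)\ge q_0$. In both cases Eq.~(\ref{C1}) holds and
\begin{equation}\label{b0}
q\ge q_0,\qquad |\lambda|H^2=\frac{|q-1|}2\le\frac q{2q_0}.
\end{equation}
Put $\delta^2=|\lambda|m_0^2/(2q_0^2)$, so that $\delta^2\le q_0^3/200$. Then
\begin{equation}\label{b1}
|\lambda|E^2\le2\delta^2,\qquad 0.99\le\mathcal F,\mathcal G\le1.01,\qquad |\ell|\le\frac{|\lambda|Hm_0}q\le\delta .
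\end{equation}
By Eq.~(\ref{fried}), $m^2A^2=\frac23nU\le2\mathcal FH^2$. Therefore
\begin{equation}\label{b2}
|m^2A|\le\tfrac32m_0H,\qquad |J_2|\le\tfrac72m_0H,\qquad \frac{|\lambda|J_1}q\le2\delta^2+\frac{\mathcal F}{2q_0}.
\end{equation}
Using $\Delta\ge q\mathcal G$ in Eq.~(\ref{solved}), we obtain
\begin{equation}
|\lambda\dot E|\le\frac72\delta+\frac{4\delta}{\mathcal G}\left(2\delta^2+\frac{\mathcal F}{2q_0}\right)\le\frac{5\delta}{q_0}.
\end{equation}

For $\lambda\le0$, Eq.~(\ref{ray}) and $\tilde q=q+2\lambda\dot H$ give $\tilde q\ge q-4|\lambda\ell\dot E|/\mathcal G$. For $\lambda>0$, Eq.~(\ref{acc}) and $n\le1$ give $\tilde q\ge1-(\lambda E^2+4|\lambda\ell\dot E|)/\mathcal G$. In either case,
\begin{equation}
\tilde q\ge q_0-\frac{20\delta^2}{q_0\mathcal G}\ge0.9\,q_0 .
\end{equation}
The two remaining conditions of Eq.~(\ref{C2}) follow from
\begin{equation}
4\lambda^2\dot E^2\le0.5\,q_0<\tilde q\mathcal F,\qquad 4\ell^2\mathcal F+8|\lambda\ell\dot E|\mathcal G\le0.15\,q_0<\tilde q\mathcal G^2 .
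\end{equation}

We now show that solutions cannot leave $\mathcal R$. By Eq.~(\ref{lyap}), $\rho$ is strictly decreasing there. On the boundary $|qE|=m_0$, Eqs.~(\ref{vec}) and (\ref{b2}) give $\frac d{dt}|qE|\le-\frac12m_0H<0$. The bound $q\ge q_0$ keeps $q$ away from zero. Finally, $H=0$ forces $A=E=0$, which is an equilibrium and cannot be reached in a finite time.

The field $E$ is bounded in $\mathcal R$. The amplitude $A$ is bounded too, because $\dot A=E-HA$ and $H^2\ge U/(3\mathcal F)$. Then $H$ is bounded, while $\Delta\ge0.99q_0$, so the solution exists for all later times.

\medskip\noindent{\bf Result 3.} {\it Under Eqs.~(\ref{class}) and (\ref{small}), every solution that starts in $\mathcal R$ remains in $\mathcal R$ and is stable at all later times.}

\medskip
The finite-wavelength condition (\ref{Sig}) always holds for $\lambda\le0$. For $\lambda>0$, Eqs.~(\ref{fried}) and (\ref{b1}) show that it holds in $\mathcal R$ whenever $U\ge E^2$. This includes the inflationary stage found next.

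\subsection{Quasi de Sitter expansion}\label{sec_ds}

In this subsection, all constants and $O(\cdot)$ terms depend only on $U$, $\lambda$ and $q_0$. They do not depend on the initial data in $\mathcal R$.

While $|A|\ge1$ we have $H^2\ge U(3)/3.03$, so $|E/H|$ is bounded by a constant $C_1$. Integrating $dA/dN=-A+E/H$ gives
\begin{equation}\label{Adecay}
|A-A_ie^{-N}|\le C_1 .
\end{equation}
Consider the stage $|A|\ge A_*\equiv\max(1,2C_1)$. Here $\nu=E/(HA)$ obeys $|\nu|\le1/2$, so $d\ln|A|/dN\le-1/2$. For $\xi=qE/\sqrt U$, Eq.~(\ref{vec}) becomes
\begin{equation}
\frac{d\xi}{dN}=-\big[2-n(1-\nu)\big]\xi-\frac{m^2A}{H\sqrt U}.
\end{equation}
The bracket is at least $1/2$. The last term is at most $2/|A|$ in magnitude, since $|m^2A|\le2U/(3|A|)$. As $|A|$ decreases,
\begin{equation}\label{xi}
|\xi|\le\frac{m_0}{\sqrt{U(3)}}\,e^{-N/2}+\frac4{|A|}.
\end{equation}

Equations (\ref{fried}) and (\ref{b0}) imply that $qE/H$ and $\ell$ are $O(\xi)$, and that $\lambda E^2=O(\xi^2)$. It follows that $\Delta/q=1+O(\xi^2)$ and $m^2A^2/(2H^2)=n+O(\xi^2)$. The first of Eqs.~(\ref{solved}) reads
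\begin{equation}\label{eps}
\epsilon=\frac q\Delta\left[(1+6\lambda H^2)\frac{E^2}{H^2}+\frac{2\ell}q\frac{m^2A}{H^2}+\frac{m^2A^2}{2H^2}\right].
\end{equation}
Its first term is $O(\xi^2)$ and its second is $O(\xi/A)$. Therefore
\begin{equation}\label{attractor}
\epsilon=n(Z)+O\big(e^{-N}+A^{-2}\big).
\end{equation}
The initial electric field is forgotten, and the expansion is attracted to the one fixed by the logarithmic slope of the potential. Equations (\ref{Adecay}) and (\ref{attractor}) give the duration of inflation.

\medskip\noindent{\bf Result 4.} {\it Assume Eqs.~(\ref{class}) and (\ref{small}), and let $\limsup_{Z\to\infty}n<\bar\epsilon\le1$. There are constants $N_0$ and $A_1$ such that every solution starting in $\mathcal R$ has}
\begin{equation}
\epsilon<\bar\epsilon\qquad\text{\it for}\qquad N_0\le N\le\ln(|A_i|/A_1).
\end{equation}

For the potential (\ref{example}), $n$ tends to $\max(p,0)$. To see the range of the result, take any $\lambda$ and any $H_\infty$ with $1+2\lambda H_\infty^2>0$. Choose $p<0$, a plateau of height $3H_\infty^2$, and $q_0<\min(2/3,1+2\lambda H_\infty^2)$. Then $m_0^2=6|p|H_\infty^2/f^2$, and Eq.~(\ref{small}) holds for large enough $f$.

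The data with $E_i=0$ and any $A_i\ne0$ lie in the interior of $\mathcal R$. Hence an open set of solutions gives $60$, or any other number, of stable e-folds, with $\epsilon$ as small as desired and $H$ as close to $H_\infty$ as desired. No larger range of $H_\infty$ is possible, because Eq.~(\ref{C1}) requires $q>0$.

\subsection{Graceful exit}

Each solution in $\mathcal R$ is bounded. On the closure of its orbit, the right-hand side of Eq.~(\ref{lyap}) vanishes only at $A=E=H=0$. By LaSalle's invariance principle, the solution tends to this point.

Write $(m_0A,E)=r(\cos\vartheta,\sin\vartheta)$. Near the origin, Eq.~(\ref{fried}) gives $r^2=2H^2[1+O(H^2)]$. Equations (\ref{solved}) and (\ref{eps}) give
\begin{equation}
\dot\vartheta=-m_0+O(H),\qquad \frac d{dt}\frac1H=\epsilon=1+\sin^2\vartheta+O(H).
\end{equation}
Since $H\to0$, the time average of $\epsilon$ tends to $3/2$.

\medskip\noindent{\bf Result 5.} {\it Every solution of Result 3 ends in oscillations of frequency $m_0$ about $A=0$, with $Ht\to2/3$.}

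\medskip
Inflation thus gives way to a matter-dominated era without any additional field. By Result 3, the stability conditions hold throughout the transition.

\subsection{Anisotropy and field range}

Solids erase anisotropy only slowly,\cite{bartolo} so we must check that it does not grow. Take $g_{ij}=a^2\,{\rm diag}(e^h,e^{-h},1)$ and $A^I_i=aA\,{\rm diag}(e^\tau,e^{-\tau},1)$, and put $\chi=\tau-h/2$. By rotational invariance, this represents all five homogeneous shear modes. The first two electric fields are $e^{\pm\chi}(E\pm A\dot\tau)$, and Eq.~(\ref{adm}) gives the quadratic Lagrangian
\begin{equation}
\mathcal L_\chi=\tfrac14\mathcal G\dot h^2+q\big(A^2\dot\tau^2+4EA\chi\dot\tau+2E^2\chi^2\big)-2\ell\dot h(E\chi+A\dot\tau)-2m^2A^2\chi^2 .
\end{equation}
Define $\Pi_h$ and $\Pi_\tau$ by $\partial\mathcal L_\chi/\partial\dot h=\frac12H\Pi_h$ and $\partial\mathcal L_\chi/\partial\dot\tau=2qAH\Pi_\tau$. They equal $\dot h/H$ and $A\dot\tau/H$ up to terms with coefficients $O(\xi)$. The change of variables has determinant $\mathcal G-4\ell^2/q>0.9$.

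In the stage $|A|\ge A_*$, with $\eta=\chi-\Pi_h/2$, the equations of motion are
\begin{equation}\label{shear}
\begin{gathered}
\frac{d\chi}{dN}=\eta-\chi+\dots,\qquad \frac{d\eta}{dN}=-(2-n)\eta+(2-5n)\chi+\dots,\\
\frac{d\Pi_\tau}{dN}=-\left[2-\left(1+\frac{4\lambda H^2}q\right)n\right]\Pi_\tau+\dots .
\end{gathered}
\end{equation}
The dots are linear terms with coefficients $O(e^{-N/2}+|A|^{-1})$, by Eqs.~(\ref{xi}) and (\ref{attractor}). The integral of these coefficients over the whole stage is bounded independently of $A_i$, because $d\ln|A|/dN\le-1/2$.

For $n\le2/3$ we have $|2-5n|\le2-n$. The last bracket in Eq.~(\ref{shear}) is also nonnegative, since $4\lambda H^2/q<2$. The displayed terms therefore cannot increase $\max(|\chi|,|\eta|,|\Pi_\tau|)$. By Gronwall's inequality, {\it linear anisotropies are amplified at most by a constant factor while $|A|\ge A_*$ and $n\le2/3$, however many e-folds elapse.}

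Finally, our solutions need an initial amplitude of order $e^N$. This cost cannot be avoided. Consider any stable expanding solution for a potential obeying Eq.~(\ref{class}), without assuming Eq.~(\ref{small}) or (\ref{region}). Define its amplitude $\bar A$ by $U(\bar Z)=\rho$ and $\bar Z=3\bar A^2$, with $\bar A=\infty$ if there is no solution. Then $\bar A\ge|A|$, with equality when $E=0$. Concavity makes $U-ZU_Z$ nondecreasing. Since $\tilde q>0$, Eq.~(\ref{lyap}) gives
\begin{equation}
-\frac{d\rho}{dN}\ge2\big[\rho-U(Z)+ZU_Z(Z)\big]\ge2\bar ZU_Z(\bar Z),
\end{equation}
that is, $d\ln\bar Z/dN\le-2$.

\medskip\noindent{\bf Result 6.} {\it For any $\lambda$ and any potential obeying Eq.~(\ref{class}), every stable expanding triad solution has $\bar A\le\bar A_ie^{-N}$. By Eq.~(\ref{Adecay}), the solutions of Result 4 attain this rate.}

\section{Conclusions}\label{sec_concs}

We have settled the question of ghosts and Laplacian instabilities for a triplet of massive vectors coupled to the double dual Riemann tensor. Equations (\ref{C1}) and (\ref{C2}) are the complete conditions for any potential. They exclude the slow-roll scenario with a Proca potential, for which the comoving Hubble radius of a stable solution shrinks by fewer than $1.7$ e-folds.

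The same action succeeds with a concave $O(3)$-invariant potential, such as Eq.~(\ref{example}). An open set of solutions inflates for any prescribed number of e-folds, with bounded linear anisotropy, and then enters a matter-dominated era. The stability conditions hold along the entire history, and during inflation there is no ghost at any wavelength. The range $1+2\lambda H^2>0$ and the rate $A\propto1/a$ are both optimal. To our knowledge, this is the first proof that a Maxwell term and a potential suffice for stable quasi de Sitter vector inflation with an exit, with or without the derivative coupling.

Our analysis of perturbations is classical and linear. For $\lambda\ne0$ we have not imposed subluminal propagation on the transverse modes. We have not studied the strong-coupling scale, resonances during the final oscillations, or the decay into ordinary matter. We have also not computed the primordial spectra. Equation~(\ref{Lpi}) suggests that they are close to those of solid inflation,\cite{solid} but a comparison with observations requires following the long-wavelength modes through the exit.

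\begin{thebibliography}{99}
\bibitem{guth} A.~H.~Guth, {\it Phys. Rev. D} {\bf 23} (1981) 347.
\bibitem{ford} L.~H.~Ford, {\it Phys. Rev. D} {\bf 40} (1989) 967.
\bibitem{bento} M.~C.~Bento, O.~Bertolami, P.~V.~Moniz, J.~M.~Mour\~ao and P.~M.~S\'a, {\it Class. Quantum Grav.} {\bf 10} (1993) 285.
\bibitem{picon} C.~Armendariz-Picon, {\it JCAP} {\bf 0407} (2004) 007.
\bibitem{gmv} A.~Golovnev, V.~Mukhanov and V.~Vanchurin, {\it JCAP} {\bf 0806} (2008) 009.
\bibitem{hcp} B.~Himmetoglu, C.~R.~Contaldi and M.~Peloso, {\it Phys. Rev. Lett.} {\bf 102} (2009) 111301; {\it Phys. Rev. D} {\bf 80} (2009) 123530.
\bibitem{golovnev} A.~Golovnev, On cosmic inflation in vector field theories, arXiv:1109.4838.
\bibitem{gaugeflation} A.~Maleknejad and M.~M.~Sheikh-Jabbari, {\it Phys. Lett. B} {\bf 723} (2013) 224.
\bibitem{gaugid} F.~Piazza, D.~Pirtskhalava, R.~Rattazzi and O.~Simon, Gaugid inflation, arXiv:1706.03402.
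\bibitem{heisenberg} L.~Heisenberg, {\it JCAP} {\bf 1405} (2014) 015.
\bibitem{tasinato} G.~Tasinato, {\it JHEP} {\bf 1404} (2014) 067.
\bibitem{emami} R.~Emami, S.~Mukohyama, R.~Namba and Y.-l.~Zhang, {\it JCAP} {\bf 1703} (2017) 058, arXiv:1612.09581.
\bibitem{garnica} J.~C.~Garnica, L.~G.~G\'omez, A.~A.~Navarro and Y.~Rodr\'iguez, Constant-roll inflation in the generalized SU(2) Proca theory, arXiv:2109.10154.
\bibitem{defelice} A.~De~Felice, S.~Enomoto, N.~Hiroshima and A.~Naruko, Evading cosmological strong coupling in non-minimally coupled vector gravity, arXiv:2607.11125.
\bibitem{oj} A.~Oliveros and M.~A.~Jaraba, Inflation driven by massive vector fields with derivative self-interactions, arXiv:1903.06005.
\bibitem{gruzinov} A.~Gruzinov, {\it Phys. Rev. D} {\bf 70} (2004) 063518.
\bibitem{solid} S.~Endlich, A.~Nicolis and J.~Wang, Solid inflation, arXiv:1210.0569.
\bibitem{horndeski} G.~W.~Horndeski, {\it J. Math. Phys.} {\bf 17} (1976) 1980.
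\bibitem{barrow} J.~D.~Barrow, M.~Thorsrud and K.~Yamamoto, {\it JHEP} {\bf 1302} (2013) 146.
\bibitem{bdht} J.~Beltr\'an Jim\'enez, R.~Durrer, L.~Heisenberg and M.~Thorsrud, {\it JCAP} {\bf 1310} (2013) 064.
\bibitem{davydov} E.~Davydov and D.~Gal'tsov, {\it Phys. Lett. B} {\bf 753} (2016) 622.
\bibitem{hym} J.~Beltr\'an Jim\'enez, L.~Heisenberg, R.~Kase, R.~Namba and S.~Tsujikawa, {\it Phys. Rev. D} {\bf 95} (2017) 063533, arXiv:1702.01193.
\bibitem{bartolo} N.~Bartolo, S.~Matarrese, M.~Peloso and A.~Ricciardone, Anisotropy in solid inflation, arXiv:1306.4160.
\end{thebibliography}

\end{document}
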